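\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title{The Inverse Problem for Gibbs Fields\\ Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The inverse problem for Gibbs fields asks for a pair potential and an activity that produce a prescribed density and pair correlation function in $\R^d$. Koralov solved it for data with a hard core that are close to those of a dilute ideal gas.

We prove that no algorithm decides whether this problem has a solution. This holds in every dimension, including $d=1$, at any fixed sufficiently small rational density, and for rational step functions with a hard core and a fixed range. It holds even when the data are known to come from a translation invariant point process. Moreover, when a solution exists, its size admits no computable bound in terms of the data.
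\end{abstract}

\medskip
{\bf Key words}: Gibbs Field, Inverse Henderson Problem, Pair Potential, Correlation Functions, Cluster Expansion, Undecidability.

\medskip
{\bf MSC Classification}: 60G55, 82B21, 03D35.

\section{Introduction}

A translation invariant measure on particle configurations in $\R^d$ has a density $\rho_1$ and a pair correlation function $\rho_2(x)$. Pairs $(\rho_1,\rho_2)$ that arise in this way are called realizable; see \cite{AS,KLS1,KLS2}. The inverse problem for Gibbs fields, or inverse Henderson problem, asks for a realization that is the Gibbs field of some pair potential at some activity. Which realizable pairs have one?

Uniqueness of the potential goes back to Henderson \cite{H}, and was proved in infinite volume, for a standard class of potentials, by Frommer, Hanke and Jansen \cite{FHJ}. Chayes and Chayes \cite{CC} gave conditions for existence in finite volume. Kuna, Lebowitz and Speer \cite{KLS1} showed that on a finite set of sites a potential exists whenever the density is below the largest one compatible with $\rho_2/\rho_1^2$. In infinite volume, Koralov constructed the potential for small data, first on the lattice \cite{K1} and then in $\R^d$ with a hard core \cite{K2}. An inversion formula was recently obtained in \cite{FKT}. Zhang and Torquato \cite{ZT} conjectured that every realizable pair comes from a pair potential, allowing that some mild conditions might be needed.

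We show that no condition which can be checked by an algorithm singles out the realizable pairs that come from a pair potential. From any instance of Post's correspondence problem we construct a realizable pair. If the instance has a solution, the pair is produced by a hard core potential with an integrable tail. Otherwise it is produced by no potential at all.

The closest undecidability results known to us concern lattices of dimension at least two \cite{Pi,GKLS,WN}. They use tilings, and deal with the existence of an invariant measure satisfying local constraints, or with the minimal energy per site. In our problem the measure is known to exist, the dimension may be one, and the range of the correlations is fixed. The computation is carried by the distribution of distances inside molecules of at most four particles.

Several tools are borrowed. The passage from Post's problem to products of matrices comes from the theory of probabilistic automata \cite{Paz,BC}, and our functional equations are of the type studied by de Rham \cite{dR}. Treating a gas as a mixture of molecules is classical \cite{Hi}. We find the potential inside the molecules by the variational method of \cite{CCL,CC}, and the rest of it by a cluster expansion and a fixed point argument in the spirit of \cite{K2,JKT}. The two are combined so that the allowed range of densities does not depend on the depth of the potential. This is essential, since that depth cannot be estimated in advance.

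\section{Notations and Formulation of the Result}

Throughout, $|x|=\max_i|x_i|$. A pair potential is an even measurable function $\Phi:\R^d\to(-\infty,+\infty]$, and $U(x_1,\dots,x_n)=\sum_{i<j}\Phi(x_i-x_j)$. A {\it Gibbs field} with potential $\Phi$ and activity $z>0$ is a translation invariant probability measure on locally finite configurations that satisfies the Dobrushin--Lanford--Ruelle equations. This means that, given the particles $y$ outside a cube $\Lambda$, the particles inside have the density
\begin{equation}\label{dlr}
\frac{1}{\Xi}\,\frac{z^n}{n!}\exp\Big(-U(x_1,\dots,x_n)-\sum_{i=1}^n\Psi(x_i)\Big),\qquad \Psi(x)=\sum_y\Phi(x-y),
\end{equation}
on $\bigcup_n\Lambda^n$. We only require that $\Psi$ be defined, with values in $(-\infty,+\infty]$, and that the normalizing constant $\Xi$ be finite. The function $\rho_2(x'-x)$ is the density of ordered pairs of distinct particles at $x$ and $x'$.

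A {\it step function} is a finite rational linear combination of indicators of bounded coordinate boxes with rational vertices, considered up to null sets. It is thus specified by finitely many integers.

An instance $\mathcal P$ of Post's correspondence problem is a list of pairs of words $(\mathbf x_i,\mathbf y_i)$, $1\le i\le m$, in the alphabet $\{1,2\}$. A solution is a nonempty sequence $i_1\dots i_k$ with $\mathbf x_{i_1}\cdots\mathbf x_{i_k}=\mathbf y_{i_1}\cdots\mathbf y_{i_k}$. Let $N=N(\mathcal P)$ be the length of the shortest solution, with $N=\infty$ if there is none. By Post's theorem \cite{Po}, no algorithm decides whether $N<\infty$.

\begin{theorem}\label{main}
For every $d\ge1$ there are a constant $\rho_0>0$ and an algorithm with the following property. Given a rational $\rho_1\in(0,\rho_0)$ and an instance $\mathcal P$, the algorithm produces an even function $\rho_2$ such that $\rho_2-\rho_1^2$ is a step function,
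\[
\rho_2(x)=0\ \ {\rm for}\ |x|<1,\qquad \rho_2(x)=\rho_1^2\ \ {\rm for}\ |x|>100,
\]
and the following statements hold.

(a) The pair $(\rho_1,\rho_2)$ is realizable.

(b) If $\mathcal P$ has a solution, then $(\rho_1,\rho_2)$ is realized by a Gibbs field, which is the limit of the grand canonical ensembles in $[-k,k]^d$. Its potential equals $+\infty$ where $\rho_2=0$, and $(1+|x|)^{d+1}\Phi(x)$ is bounded elsewhere.

(c) If $\mathcal P$ has no solution, then $(\rho_1,\rho_2)$ is not realized by any Gibbs field.

Consequently, for each such $\rho_1$, no algorithm decides whether a given realizable function $\rho_2$ of this form is produced by a pair potential.
\end{theorem}

For a potential equal to $+\infty$ on $\{|x|<1\}$, let $c(\Phi)$ be the supremum of $\sum_{y\in Y}\max(-\Phi(y),0)$ over finite sets $Y$ whose points are at mutual distances at least one. This quantity is finite for the potentials in (b).

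\begin{corollary}\label{cor}
Fix a rational $\rho_1\in(0,\rho_0)$. There is no computable function $B$ such that every $\rho_2$ in case (b) is produced by a hard core potential and an activity with $z+c(\Phi)\le B(\rho_2)$.
\end{corollary}

\noindent{\bf Remark.} The data in (c) are counterexamples to the conjecture of \cite{ZT} for Gibbs fields in the sense of (\ref{dlr}), and the set of counterexamples is not recursively enumerable. We shall see that their realizations have no isolated particles. Since thinning creates such particles, $\rho_1$ is then the largest density compatible with $\rho_2/\rho_1^2$. Thus the data in (c) lie on the boundary of the realizable set, while Corollary \ref{cor} concerns solvable data.

\medskip
\noindent{\bf Remark.} Unlike the functions in \cite{K2}, our $\rho_2$ is proportional to $\rho_1$ at some short distances and vanishes at some distances beyond the core. For $d\ge2$ it is not radial. We do not settle the problem for radial functions in those dimensions.

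\medskip
The proof is organized as follows. In Section \ref{mix} we solve the inverse problem for molecules that do not interact, assuming that their pair distribution can be formed with fewer particles than are available. In Section \ref{gas} we treat the interaction between molecules. In Section \ref{proof} we derive the theorem from the fact that it is undecidable whether any particles can be spared. That fact is proved in Section \ref{enc}. Section \ref{lin} contains a lemma on a linear operator which is used in Section \ref{gas}.

\section{Mixtures of Molecules}\label{mix}

A {\it molecule} is a set $X\subset\R^d$ of diameter at most $24$ with $1\le\#X\le4$. It is a monomer if $\#X=1$ and a dimer if $\#X=2$. Let $\X$ be the space of molecules modulo translations, each represented with its center of mass at the origin. A {\it mixture} is a finite positive measure $\nu$ on $\X$. Its particle number and its pair measure are
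\[
n(\nu)=\int\#X\,d\nu,\qquad a_\nu=\int\sum_{x,y\in X,\ x\ne y}\delta_{y-x}\,d\nu .
\]
Measures are normed by total variation and identified with their densities when these exist. Every finite even positive measure on $\{0<|x|\le24\}$ is the pair measure of a unique mixture of dimers, and for such a mixture $n(\nu)=\|a_\nu\|$.

In this section $a\ge0$ is an even step function with support $S\subset\{1\le|x|\le21\}$. A set is {\it admissible} for $S$ if all differences of its distinct points lie in $S$. Let $\lambda$ be the measure on $\X$ that gives weight $dx_2\dots dx_n/n!$ to $\{0,x_2,\dots,x_n\}$, and let $\lambda_S$ be its restriction to the admissible molecules. For an even function $f$, write $\sum_Xf$ for the sum of $f(x-y)$ over the unordered pairs of distinct points of $X$.

\begin{lemma}\label{repair}
For every mixture $\nu$ there is a mixture $\nu'$ with
\[
a_{\nu'}=a,\qquad n(\nu')\le n(\nu)+7\|a_\nu-a\|.
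\]
If $\nu$ has a bounded density with respect to $\lambda$, so does $\nu'$.
\end{lemma}

\proof Let $r$ be an even version of the density of $\min(a,a_\nu)$ with respect to $a_\nu$. Multiply $\nu$ by the product of $r(x-y)$ over the unordered pairs in $X$. The resulting mixture $\nu''$ has $a_{\nu''}\le ra_\nu\le a$. The mass removed is at most $\int\sum_X(1-r)\,d\nu\le\frac12\|a_\nu-a\|$. A molecule has at most twelve ordered pairs, so $\|a-a_{\nu''}\|\le7\|a_\nu-a\|$. It remains to add dimers with pair measure $a-a_{\nu''}$. \qed

\begin{lemma}\label{inner}
Suppose that $a=a_\nu$ for a mixture with $n(\nu)<1$. Then for every bounded measurable real function $u$ on $\X$ there are $z>0$ and a bounded even function $f$ on $S$ such that the mixture
\[
\nu[u]=z^{\#X}\exp\Big(u(X)+\sum\nolimits_Xf\Big)\lambda_S
\]
has particle number $1$ and pair measure $a$. Moreover,
\begin{equation}\label{lip}
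\|\nu[u]-\nu[u']\|\le2\|u-u'\|_\infty .
\end{equation}
\end{lemma}

\proof We first find a mixture $q_0\lambda_S$ with particle number $1$ and pair measure $a$, where $q_0$ is bounded above and away from zero. Displace the points of each molecule of $\nu$ by independent vectors, uniform in a small cube. The new mixture has a bounded density, and its pair measure is as close to $a$ as we wish. By Lemma \ref{repair}, we may therefore assume that $\nu$ itself has a bounded density. Since $a$ is bounded away from zero on $S$, the mixture $(1-\varepsilon)\nu+\varepsilon^2\lambda_S$ has pair measure at most $a$ for small $\varepsilon$. Add dimers to make up the difference. For small $\varepsilon$ the particle number is still below $1$, and we add monomers to make it equal to $1$.

Let $V$ be the space of functions $F(X)=c\,\#X+\sum_Xf$, with $c\in\R$ and even $f\in L^1(S)$. We minimize
\[
J(F)=\int(e^{u+F}-Fq_0)\,d\lambda_S
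\]
over $V$. The integrand is at least $C^{-1}|F|-C$ for some $C$. Also,
\[
\frac{J(F)+J(F')}{2}-J\Big(\frac{F+F'}{2}\Big)=\frac12\int e^u\big(e^{F/2}-e^{F'/2}\big)^2d\lambda_S .
\]
Hence, for a minimizing sequence, $e^{F_k/2}$ converges in $L^2$. Along a subsequence $F_k$ converges almost everywhere to a function $F$, which is integrable by Fatou's lemma. The values of $F_k$ on the monomer and on the dimers determine $c_k$ and $f_k$. These therefore converge as well, and $F\in V$. By Fatou's lemma again, $F$ is a minimizer. Varying it by bounded elements of $V$ shows that $e^{u+F}\lambda_S$ has particle number $1$ and pair measure $a$. Put $z=e^c$.

The contribution of the dimers gives $a(x)\ge z^2e^{f(x)-\|u\|_\infty}$, so $f$ is bounded above. It follows that all molecules together contribute at most a constant times $e^{f(x)}$ to $a(x)$. Thus $f$ is also bounded below.

Finally, let $q=e^{u+F}$ and $q'=e^{u'+F'}$ be two such densities. Their integrals are at most $1$, and $\int(F-F')(q-q')\,d\lambda_S=0$. By the Cauchy--Schwarz inequality,
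\begin{align*}
\frac12\|q-q'\|_1^2&\le\int\frac{(q-q')^2}{q+q'}\,d\lambda_S\le\int(\ln q-\ln q')(q-q')\,d\lambda_S\\
&=\int(u-u')(q-q')\,d\lambda_S ,
\end{align*}
which implies (\ref{lip}). \qed

\medskip
The bound on $f$ depends on $1-n(\nu)$, but the constant in (\ref{lip}) does not.

\section{Equations for a Gas of Molecules}\label{gas}

All constants in this section depend only on $d$. Let $E=\{|x|\ge50\}$ and $\gamma(x)=(1+|x|)^{-d-1}$. Let $\mathcal B$ be the Banach space of even complex Borel functions on $E$ with norm $\|h\|=\sup|h|/\gamma$. For $\|h\|\le1$, let $e_h=1+h$ on $E$ and $e_h=0$ elsewhere. For two molecules placed in $\R^d$, put
\[
g(X,Y)=\prod_{x\in X,\ y\in Y}e_h(x-y)-1 .
\]
The Ursell function $\varphi_n(X_1,\dots,X_n)$ is the sum, over connected graphs on $\{1,\dots,n\}$, of the products of $g(X_i,X_j)$ over the edges.

If $x_i$ is the center of $X_i$, then $|g(X_i,X_j)|\le C\gamma(x_i-x_j)$, and $1+g(X_i,X_j)=0$ for $|x_i-x_j|<2$. Therefore $\prod_{i<j}|1+g(X_i,X_j)|\le e^{C_0n}$ for any $n$ molecules. Under this stability condition, the tree graph inequality \cite{PU}, which allows complex $g$, bounds $|\varphi_n|$ by $e^{2C_0n}$ times the sum over trees of the products of $|g|$ over the edges. Thus
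\begin{equation}\label{tree}
|\varphi_n(X_1,\dots,X_n)|\le C^n\sum_{{\rm trees}\ T}\ \prod_{\{i,j\}\in T}\gamma(x_i-x_j).
\end{equation}

For a complex measure $\zeta$ on $\X$, let $\widehat\zeta=dx\,\zeta(dX)$ be the corresponding measure on placed molecules. Define
\begin{equation}\label{series}
k_m(X_1,\dots,X_m)=\sum_{n\ge0}\frac1{n!}\int\varphi_{m+n}(X_1,\dots,X_m,Z_1,\dots,Z_n)\,d\widehat\zeta^{\,\otimes n}.
\end{equation}
There are $n^{n-2}$ trees on $n$ vertices, and $\gamma*\gamma\le C\gamma$. By (\ref{tree}), for small $\|\zeta\|$ these series converge uniformly and are analytic in $(\zeta,h)$. Moreover,
\begin{equation}\label{kest}
|k_1-1|\le C\|\zeta\|,\qquad |k_2(X_1,X_2)-g(X_1,X_2)|\le C\|\zeta\|\gamma(x_1-x_2).
\end{equation}

Let $\zeta$ now be a mixture of small mass, and let $h$ be real. Consider the grand canonical ensemble of molecules contained in a cube $\Lambda$, with activity measure $\widehat\zeta$ and Boltzmann factor $\prod_{i<j}(1+g(X_i,X_j))$. Its cluster functions, taken with respect to $\widehat\zeta$, are given by (\ref{series}) with the $Z_i$ restricted to $\Lambda$; see \cite[Chapter 4]{R} and \cite{PU}. They converge boundedly as $\Lambda\uparrow\R^d$. A bounded region holds a bounded number of molecules. Hence the local distributions converge in total variation to those of a translation invariant measure $\mu_{\zeta,h}$.

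Under this measure two particles belong to the same molecule exactly when their distance is less than $50$. The particles therefore have density and pair correlations
\begin{equation}\label{corr}
\rho_1=n(k_1\zeta),\qquad \rho_2=a_{k_1\zeta}\ \ {\rm off}\ E,\qquad \rho_2=\rho_1^2+W(\zeta,h)\ \ {\rm on}\ E,
\end{equation}
where $W(\zeta,h)\in\mathcal B$ is given by
\[
W(\zeta,h)(x)=\iint\sum_{x'\in X,\ y'\in Y}k_2(X,\,Y+x+x'-y')\,\zeta(dX)\,\zeta(dY).
\]

We shall solve the last equation in (\ref{corr}) for $h$ when most molecules are dimers of one fixed kind. Let $p$ be the uniform probability density on the union of the two boxes $\pm([20,21]\times[-1,1]^{d-1})$. The {\it solvent} $\nu_s$ is the mixture of dimers with pair measure $p$, so that $n(\nu_s)=1$. Let $V,V'$ be independent random vectors with density $p$. For $x\in E$, let $\chi$ be the indicator of the event that $x+V$, $x+V'$ and $x+V+V'$ all lie in $E$. Put $b_0(x)=\mathbf E\chi$ and
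\[
Lh(x)=\mathbf E\big[\chi\cdot\big(h(x)+h(x+V)+h(x+V')+h(x+V+V')\big)\big].
\]
The function $b_0$ is continuous on $E$ and equals $1$ for $|x|\ge92$. Also $b_0\ge1/4$. Indeed, if $|x_i|\ge50$, then $\chi=1$ whenever $V_i$ and $V'_i$ have the sign of $x_i$.

\begin{lemma}\label{inv}
The operator $L$ is invertible on $\mathcal B$.
\end{lemma}

The proof is given in Section \ref{lin}.

\begin{lemma}\label{outer}
There are a rational $\varepsilon_0\in(0,1)$, a constant $C$, and an even positive function $b$ on $E$, with $b-1$ a step function vanishing for $|x|>100$, such that the following holds. For $0<\rho<\varepsilon_0$ and every mixture $\xi$ with $\|\xi-\nu_s\|\le\varepsilon_0$, there is a real $h\in\mathcal B$ with
\[
\|h\|\le1/2,\qquad W(\rho\xi,h)=\rho^2(b-1).
\]
The function $K(\xi)=\ln k_1$, computed for $(\rho\xi,h)$, satisfies
\begin{equation}\label{Kest}
\|K(\xi)\|_\infty\le C\rho,\qquad\|K(\xi)-K(\xi')\|_\infty\le C\rho\|\xi-\xi'\|.
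\end{equation}
\end{lemma}

\proof The map $(\rho,\xi,h)\mapsto\rho^{-2}W(\rho\xi,h)\in\mathcal B$ is analytic in a complex neighborhood of $(0,\nu_s,0)$. At $\rho=0$, $\xi=\nu_s$ its value is
\[
\mathbf E\big[e_h(x)e_h(x+V)e_h(x+V')e_h(x+V+V')\big]-1 .
\]
At $h=0$ this equals $b_0-1$ and has derivative $L$. By Lemma \ref{inv} and the implicit function theorem, the equation has a solution with $\|h\|\le1/2$ whenever $|\rho|$, $\|\xi-\nu_s\|$ and $\|b-b_0\|$ are less than some $2\varepsilon_0$. This solution is analytic in the parameters, and real when they are real. Fix an even positive $b$ of the required form with $\|b-b_0\|<\varepsilon_0$. If $\varepsilon_0$ is small, (\ref{kest}) gives the first bound in (\ref{Kest}) on the complex ball $\|\xi-\nu_s\|<2\varepsilon_0$. The second bound follows from Cauchy's estimate. \qed

\section{Proof of the Main Result}\label{proof}

The correspondence problem enters through the following proposition, which is proved in Section \ref{enc}. Recall that $N$ is the length of the shortest solution, and put $2^{-\infty}=0$.

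\begin{proposition}\label{code}
From $\mathcal P$ one can compute an even step function $a_0$, with support $S_0\subset\{|x_1|\ge3/2,\ |x|\le9\}$, that has the following properties.

(i) There is a mixture $\nu_0$ with $a_{\nu_0}=a_0$ and $n(\nu_0)=1$. Every set admissible for $S_0$ has at most four points.

(ii) There is a bounded even Borel function $f$ on $S_0$ such that $1+\frac12\int fa_0=0$ and $\#X+\sum_Xf\ge-2^{-N}$ for every admissible $X$.

(iii) If $N<\infty$, then $a_0=a_\nu$ for a mixture with $n(\nu)<1$.
\end{proposition}

\noindent{\it Proof of Theorem \ref{main}.} Take $\varepsilon_0$ and $b$ from Lemma \ref{outer}. They depend only on $d$, and are built into the algorithm. Put $\eta=\varepsilon_0/4$ and
\[
a=(1-\eta)p+\eta a_0,\qquad \rho_2=\rho_1a\ \ {\rm off}\ E,\qquad\rho_2=\rho_1^2b\ \ {\rm on}\ E.
\]
Let $S$ be the support of $a$. No triangle admissible for $S$ has a side in the support of $p$. One such side cannot be the sum of two elements of $S_0$. If there are two such sides, the third has $|x_1|\le1$ or $|x_1|\ge40$. Thus the admissible sets are the solvent dimers and the sets admissible for $S_0$.

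In particular, a mixture $\nu$ with $a_\nu=a$ and $n(\nu)=1$ is the sum of $(1-\eta)\nu_s$ and a mixture with particle number $\eta$. Hence
\begin{equation}\label{close}
\|\nu-\nu_s\|\le2\eta .
\end{equation}

We prove (a) and (b) together. For (a), put $\nu_u=(1-\eta)\nu_s+\eta\nu_0$ for every function $u$. For (b), Proposition \ref{code}(iii) allows us to apply Lemma \ref{inner}, and we put $\nu_u=\nu[u-\ln\rho_1]$. In both cases
\[
n(\nu_u)=1,\qquad a_{\nu_u}=a,\qquad\|\nu_u-\nu_{u'}\|\le2\|u-u'\|_\infty .
\]
If $\|u\|_\infty\le\eta$, then $\|e^{-u}\nu_u-\nu_s\|\le4\eta=\varepsilon_0$ by (\ref{close}). Using Lemma \ref{outer} with $\rho=\rho_1$, we can therefore define
\[
Q(u)=K(e^{-u}\nu_u).
\]
By (\ref{Kest}), there is $\rho_0>0$, depending only on $d$, such that for $\rho_1<\rho_0$ the map $Q$ sends the ball $\|u\|_\infty\le\eta$ into itself and is a contraction.

Let $u$ be its fixed point, let $\zeta=\rho_1e^{-u}\nu_u$, and let $h$ be the function provided by Lemma \ref{outer}. Then $k_1=e^u$, so that $k_1\zeta=\rho_1\nu_u$. By (\ref{corr}), the measure $\mu_{\zeta,h}$ has the prescribed $\rho_1$ and $\rho_2$. This proves (a).

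In case (b) we have $\zeta=z^{\#X}\exp(\sum_Xf)\lambda_S$, with $z$ and $f$ from Lemma \ref{inner}. Define
\[
\Phi=-f\ \ {\rm on}\ S,\qquad\Phi=-\ln(1+h)\ \ {\rm on}\ E,\qquad\Phi=+\infty\ \ {\rm elsewhere}.
\]
In a configuration whose differences lie in $S\cup E$, the relation $|x-y|<50$ is transitive, since it implies $|x-y|\le21$.Its classes are admissible molecules. Grouping the particles into these classes identifies the grand canonical ensemble for $(z,\Phi)$ in $\Lambda$ with the ensemble of molecules from Section \ref{gas}. These ensembles therefore converge to $\mu_{\zeta,h}$. Because of the hard core and the decay of $\Phi$, the kernels (\ref{dlr}) are uniform limits of kernels that depend on bounded regions. So the equations (\ref{dlr}) pass to the limit, and (b) follows.

To prove (c), take any realization of $(\rho_1,\rho_2)$, with $N$ arbitrary for the moment. Almost surely all differences lie in $S\cup E$, so the configuration splits into admissible molecules as above. Let $\nu(A)$ be the expected number of molecules with center in the unit cube and shape in $A\subset\X$. Translation invariance gives $n(\nu)=\rho_1$ and $a_\nu=\rho_1a$.

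Extend the function $f$ from Proposition \ref{code}(ii) by the value $-2$ on the support of $p$, and let $F(X)=\#X+\sum_Xf$. Then
\[
\int F\,d\nu=\rho_1\Big(1+\frac12\int fa\Big)=0 .
\]
We have $F\ge-2^{-N}$, and $F=1$ on the monomer. Hence the density $\sigma$ of monomers, that is, of particles with no neighbor closer than $50$, satisfies
\begin{equation}\label{mono}
\sigma\le2^{-N}\rho_1 .
\end{equation}

Now suppose that the realization is a Gibbs field. Let $\Lambda=[-60,60]^d$ and $\Lambda_0=[0,1]^d$. If $\Lambda$ contains exactly one particle and it lies in $\Lambda_0$, this particle is a monomer. By (\ref{dlr}),
\begin{equation}\label{one}
\mathbf E\Big[\frac z\Xi\int_{\Lambda_0}e^{-\Psi(x)}dx\Big]\le\sigma .
\end{equation}
If $N=\infty$, then $\sigma=0$. Thus, with probability one, $\Psi=+\infty$ almost everywhere in $\Lambda_0$. Then $\Lambda_0$ is almost surely empty, which contradicts $\rho_1>0$. \qed

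\medskip
\noindent{\it Proof of Corollary \ref{cor}.} Let $c=c(\Phi)$. Adding a particle to a configuration lowers its energy by at most $c$. Hence $\Xi\le\exp(120^dze^c)$ and $\rho_1\le e^c\,\mathbf E[z\int_{\Lambda_0}e^{-\Psi}]$. Together with (\ref{mono}) and (\ref{one}), this gives
\[
N\ln2\le c+120^dze^c .
\]
A computable bound on $z+c$ would thus give a computable bound on $N$ whenever $N<\infty$. Post's problem could then be decided by a finite search. \qed

\section{Encoding the Correspondence Problem}\label{enc}

In this section we prove Proposition \ref{code}. We first build a finite system of linear functional equations which has a nondecreasing solution, of a specified form, when $N=\infty$. Each equation is then represented by a family of molecules. The primitives of a nondecreasing solution are convex, and they yield the inequality in (ii). A solution of $\mathcal P$ instead yields a deformation of the mixture that spares particles.

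\medskip
\noindent{\bf Functional equations.} For a word $w=i_1\dots i_k$, write $|w|=k$. Let $x=x(w)$ and $y=y(w)$ be the integers whose ternary digits, starting from the least significant, are $\mathbf x_{i_1}\cdots\mathbf x_{i_k}$ and $\mathbf y_{i_1}\cdots\mathbf y_{i_k}$. Put
\[
v(w)=\big(x^2+y^2,\ 2xy+1_{\{w\ne\emptyset\}},\ x^2,\ y^2,\ xy,\ x,\ y,\ 1\big).
\]
We have $x(iw)=x(i)+3^{|\mathbf x_i|}x(w)$, and similarly for $y$. Hence $v(iw)=B_iv(w)$ for explicit nonzero matrices $B_i$ with nonnegative integer entries. The difference $v_1(w)-v_2(w)=(x-y)^2-1_{\{w\ne\emptyset\}}$ equals $-1$ if $w$ is a solution, and is nonnegative otherwise.

Let $I=[0,1]$. Choose a point $t_0$ and increasing rational affine maps of $I$ into itself such that
\[
T_L(I)<t_0<T_R(I)<T_1(I)<\dots<T_m(I).
\]
Write $T_w=T_{i_1}\cdots T_{i_k}$ and $T_Ht=0.9+0.1t$. Choose a rational $\kappa>0$ with $\kappa\sum_i\|B_i\|\le1/8$. Define a nondecreasing vector function $M=(M_1,\dots,M_8)$ on $I$ by
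\[
M(t)=\sum_{w:\ T_wt_0\le t}\kappa^{|w|}v(w),
\]
and put $M_0=1$, $M_*=M_1-M_2$ and $M_H=1_{[0.1,1]}$. The vectors
\[
M(1)=\Big({\rm Id}-\kappa\sum_iB_i\Big)^{-1}v(\emptyset),\qquad r_i=v(\emptyset)+\kappa\sum_{l<i}B_lM(1)
\]
are rational and nonnegative. For all $t\in I$,
\begin{equation}\label{sys}
\begin{gathered}
M(T_Lt)=0,\qquad M(T_Rt)=v(\emptyset)M_0(t),\\
M(T_it)=\kappa B_iM(t)+r_iM_0(t),\\
M_0(Tt)=M_0(t)\quad{\rm for}\ T=T_L,T_R,T_1,\dots,T_m,\\
M_1(t)=M_2(t)+M_*(t),\qquad M_H(T_Ht)=M_0(t).
\end{gathered}
\end{equation}

Now regard (\ref{sys}) as a system of equations for unknown functions. By substitutions $t\mapsto Tt$ and finite linear combinations it implies, by induction on $|w|$, that $M(T_wT_Rt)-M(T_wT_Lt)=\kappa^{|w|}v(w)M_0(t)$. If $w$ is a solution of $\mathcal P$, it therefore implies in the same way that
\begin{equation}\label{cons}
M_*(T_wT_Rt)-M_*(T_wT_Lt)+\kappa^{|w|}M_H(T_Ht)=0 .
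\end{equation}

We rewrite (\ref{sys}) as an equivalent system for a larger family of unknowns $M_e$, using only equations of two kinds:
\[
M_e(t)=M_{e'}(Tt)\quad{\rm(copy)},\qquad M_e(t)=M_{e'}(t)+M_{e''}(t)\quad{\rm(sum)}.
\]
To do this, clear the denominators in each scalar equation and add $M_0(t)$ to both sides. Each side is then a nonempty sum of terms $M_e(Tt)$. Introduce an unknown for every term and every partial sum. Next add the trivial copy equation $M_H(t)=M_H(t)$. Finally, replace each occurrence of an unknown in an equation by a fresh unknown. Link it to the old one by two copy equations with $T={\rm id}$, through a fresh intermediate unknown.

The trivial equation has now become $M_{e_-}(t)=M_{e_+}(t)$. We call this equation and the indices $e_\pm$ {\it special}, and all other equations and indices {\it ordinary}. The last step ensures the following properties.

\smallskip
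(P1) The indices in an equation are distinct, and two indices share at most one equation. If each two of three indices share an equation, these three are the indices of a sum equation.

(P2) Each index occurs in at most one sum equation, and in at least one ordinary copy equation with $T={\rm id}$.

(P3) If $w$ is a solution, the ordinary equations imply (\ref{cons}) with $H$ replaced by either $e_-$ or $e_+$.

\smallskip
The explicit solution above extends to the new system. Each of its components $M_e$ is a nondecreasing function, or the sum of such a function and $M_*$. The downward jumps of $M_*$ come from solutions of $\mathcal P$, and their total size is at most $\sum_{k\ge N}(\kappa m)^k\le\delta$, where $\delta=2^{-N}/3$. Hence the primitives $G_e(t)=\int_0^tM_e$ satisfy
\begin{equation}\label{conv}
G_e(s)\ge G_e(t)+M_e(t)(s-t)-\delta,\qquad s,t\in I.
\end{equation}
Note that $G_{e_\pm}(t)=\max(t-0.1,0)$.

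\medskip
\noindent{\bf The mixture.} Put $c_{e_\pm}=2$. For the ordinary indices choose distinct positive rationals $c_e$ such that $c_e\sup|M_{e'}|\le1/100$ for all $e'$. This can be done effectively, since $M(1)$ is known.

Choose rationals $d_e$ such that $\sum_ek_ed_e\ne0$ for all integer vectors $k$ with $0<\sum|k_e|\le6$. We take $d_e$ within $0.1$ of $4$ if $e$ is the last index of a sum equation, and within $0.1$ of $2$ otherwise. Then choose a rational $\theta\in(0,1/20)$ such that all these sums exceed $12\theta$ in absolute value. For $t\in I$ and $\tau\in[-1,1]^{d-1}$, put
\[
\ell_e(t)=(d_e+\theta c_et,\ \theta c_e\tau)\in\R^d .
\]
Below, $\tau$ is always uniformly distributed, independent of $t$, and common to all points of a molecule. For $d=1$ it is absent.

To an ordinary copy or sum equation we assign, respectively, the law of the random molecule
\begin{equation}\label{mol}
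\{0,\,-\ell_e(t),\,\ell_{e'}(Tt)\}\qquad{\rm or}\qquad\{0,\,-\ell_e(t),\,\ell_{e'}(t),\,\ell_{e''}(t)\},
\end{equation}
with $t$ uniform in $I$. To the special equation we assign the laws of three random dimers. Two of them are $\{0,\ell_{e_\pm}(t)\}$, with $t$ uniform in $[0,0.1]$. The third is $\{-\ell_{e_-}(t),\ell_{e_+}(t)\}$, with $t$ uniform in $[0.85,0.9]$.

Let $\nu_1$ be the sum of all these laws, and put $\nu_0=\nu_1/n(\nu_1)$ and $a_0=a_{\nu_0}$. In each of these random molecules, the difference of two points is uniform in a nondegenerate rational box. So $a_0$ is a step function, computable from $\mathcal P$. Its support $S_0$ lies in $\{|x_1|\ge3/2,\ |x|\le9\}$.

We next describe the admissible sets. Let $\mathbf 1_e$ be the basis vectors of the integer lattice indexed by the unknowns. The {\it pattern} of an equation, including the special one, is the set $\{0,-\mathbf 1_e,\mathbf 1_{e'}\}$ or $\{0,-\mathbf 1_e,\mathbf 1_{e'},\mathbf 1_{e''}\}$. A {\it root} is a nonzero difference of two elements of a pattern. The set $S_0$ is a union of disjoint boxes, one for each root $k$, and on this box $|x_1-\sum k_ed_e|\le4\theta$. By the choice of $\theta$, if $x$, $y$ and $x+y$ lie in $S_0$, then the root of $x+y$ is the sum of the roots of $x$ and $y$. An admissible set thus corresponds bijectively to a subset $A$ of the lattice all of whose nonzero differences are roots.

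\begin{lemma}\label{clique}
Up to translation and change of sign, $A$ is contained in a pattern.
\end{lemma}

\proof This is clear if $\#A\le2$. Otherwise, by parity, some difference has two nonzero coordinates. After a translation, $A$ therefore contains two nonzero elements $\alpha,\beta$ of a pattern. By (P1), $\alpha+\beta$ is not a root.

Let $k$ be another point of $A$. A root has at most two nonzero coordinates, and these equal $\pm1$. Since $k-\alpha$ and $k-\beta$ are roots, the projection of $k$ to the plane of $\alpha$ and $\beta$ is $0$ or $\alpha+\beta$, and $k$ has at most one further nonzero coordinate. Both projections cannot occur in $A$, because $\alpha+\beta$ would then be a root. Applying $k\mapsto\alpha+\beta-k$ if necessary, we may assume that every such $k$ is $0$ or $\pm\mathbf 1_e$. In the latter case $e$ shares an equation with the index of $\alpha$ and with that of $\beta$. By (P1), $e$ is the remaining index of the same sum equation. The sign of $k$ is the one in the pattern, since $k-\alpha$ is a root. \qed

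\medskip
This proves (i).

\medskip
\noindent{\bf Proof of (ii).} We define $f$ as a function of $|x_1|$, one box at a time. Let $f_e=-1+c_eG_e$ for ordinary indices and $f_e=-2+c_eG_e$ for special ones. On the box of the root $\mathbf 1_e$, put
\[
f(d_e+\theta c_et)=f_e(t).
\]
For an ordinary copy equation, put
\[
f\big(d_e+d_{e'}+\theta(c_et+c_{e'}Tt)\big)=-3-f_e(t)-f_{e'}(Tt).
\]
For a sum equation, put
\[
f\big(d_e+d_j+\theta(c_e+c_j)t\big)=-\tfrac13-(c_e+c_j)G_j(t),\qquad j=e',e'',
\]
and $f=-1/3$ on the box of $\mathbf 1_{e''}-\mathbf 1_{e'}$. On the box of $\mathbf 1_{e_-}+\mathbf 1_{e_+}$, put $f=-2$.

The function $F(X)=\#X+\sum_Xf$ vanishes on all the molecules used in $\nu_1$. For a sum equation this follows from $G_e=G_{e'}+G_{e''}$. Hence $1+\frac12\int fa_0=0$. It remains to bound $F$ from below on the sets described by Lemma \ref{clique}.

On a monomer $F=1$. Since $0\le2G_{e_\pm}\le1.8$, we have $f\ge-2$ everywhere, so $F\ge0$ on dimers. On three of the four points of a sum pattern, $F\ge3-2-\frac13-0.04>0$.

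If $X$ fills a whole pattern, then up to translation and reflection the first coordinates of its points are
\[
0,\qquad-(d_e+\theta c_et_e),\qquad d_{e'}+\theta c_{e'}t_{e'},
\]
and, for a sum, $d_{e''}+\theta c_{e''}t_{e''}$. All the parameters lie in $I$. There are three cases.

For an ordinary copy equation, admissibility gives $t\in I$ with $c_et_e+c_{e'}t_{e'}=c_et+c_{e'}Tt$. By (\ref{conv}) and $M_e(t)=M_{e'}(Tt)$,
\[
F=c_e\big(G_e(t_e)-G_e(t)\big)+c_{e'}\big(G_{e'}(t_{e'})-G_{e'}(Tt)\big)\ge-3\delta .
\]
For a sum equation, (\ref{conv}) gives
\[
F=\sum_{j=e',e''}\Big[c_eG_j(t_e)+c_jG_j(t_j)-(c_e+c_j)G_j\Big(\frac{c_et_e+c_jt_j}{c_e+c_j}\Big)\Big]\ge-\delta .
\]
For the special equation, admissibility gives $t_{e_-}+t_{e_+}\ge1.7$, and
\[
F=-3+2G_{e_-}(t_{e_-})+2G_{e_+}(t_{e_+})\ge-3+2(1.7-0.2)=0 .
\]
Since $3\delta=2^{-N}$, this proves (ii).

\medskip
\noindent{\bf Proof of (iii).} Consider families $j=(j_e)$ of smooth functions with compact support in $(0,1)$. Write $[\psi]_e$ for the family with $\psi$ in place $e$ and zero elsewhere. Let $T_*\psi$ be the density of the image of $\psi\,dt$ under $T$. To a family $j$ we assign the even integrable function $\partial j$ defined by
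\[
\int\phi\,\partial j\,dx=2\sum_e\mathbf E_\tau\int\frac{\partial\phi}{\partial x_1}(\ell_e(t))\,j_e(t)\,dt
\]
for smooth even $\phi$. Let $\mathcal C$ be the set of those $j$ for which there are mixtures $\nu^\varepsilon$ with
\[
n(\nu^\varepsilon)=n(\nu_1),\qquad\|a_{\nu^\varepsilon}-a_{\nu_1}-\varepsilon\,\partial j\|=o(\varepsilon)\quad{\rm as}\ \varepsilon\downarrow0 .
\]
Rescaling $\varepsilon$ and averaging mixtures shows that $\mathcal C$ is a convex cone. We obtain elements of $\mathcal C$ by moving the point $0$ in (\ref{mol}) along the first axis. This leaves the differences of the other points unchanged.

First, move it by $\varepsilon\psi(t)$. The first coordinate of each affected difference is then a small, smooth, compactly supported perturbation of an affine function of $t$. Expanding its density in $\varepsilon$, we find that $\mathcal C$ contains
\begin{equation}\label{elem}
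[\psi]_e-[T_*\psi]_{e'}\qquad{\rm or}\qquad[\psi]_e-[\psi]_{e'}-[\psi]_{e''},
\end{equation}
according to the kind of equation. Since $\psi$ is arbitrary, $\mathcal C$ contains the linear span of these families over all ordinary equations. A substitution $t\mapsto Tt$ in an equation corresponds to replacing $\psi$ by $T_*\psi$. If $w$ is a solution of $\mathcal P$, then (P3) therefore gives
\begin{equation}\label{first}
[(T_wT_L)_*\psi-(T_wT_R)_*\psi]_*-\kappa^{|w|}[(T_H)_*\psi]_{e_\pm}\in\mathcal C .
\end{equation}

Second, take an ordinary copy equation with $T={\rm id}$ and a smooth $\omega:(0,1)\to[0,1]$ with compact support. Move the point $0$ by $\pm\sqrt\varepsilon$, each with probability $\omega(t)/2$. The affected densities change by a second difference, and we obtain
\[
-[\omega']_e/c_e-[\omega']_{e'}/c_{e'}\in\mathcal C .
\]
By (\ref{elem}) and (P2), it follows that $-[\omega']_e\in\mathcal C$ for every index $e$. Suppose that $\psi_1,\psi_2\ge0$ have equal integrals and that the support of $\psi_1$ lies to the left of that of $\psi_2$. Taking for $\omega$ a multiple of the primitive of $\psi_1-\psi_2$, we get
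\begin{equation}\label{second}
[\psi_2-\psi_1]_e\in\mathcal C .
\end{equation}

Since $T_wT_L(I)$ lies to the left of $T_wT_R(I)$, (\ref{first}) and (\ref{second}) show that $-[(T_H)_*\psi]_{e_\pm}\in\mathcal C$ for $\psi\ge0$. The function $(T_H)_*\psi$ is supported in $(0.9,1)$. One more use of (\ref{second}) gives
\begin{equation}\label{third}
-[\omega]_{e_\pm}\in\mathcal C\quad{\rm for\ every\ smooth}\ \omega\ge0\ {\rm supported\ in}\ (0,0.9).
\end{equation}

We now assemble the special dimers into triples. Let $\psi_1$ and $\psi_2$ be smooth probability densities supported in $(0,0.1)$ and $(0.85,0.9)$, respectively. Remove from $\nu_1$ mass $\varepsilon$ of each of the dimers $\{0,\ell_{e_\pm}(t)\}$, with $t$ distributed according to $\psi_1$. Replace mass $\varepsilon$ of the dimers $\{-\ell_{e_-}(t),\ell_{e_+}(t)\}$, with $t$ distributed according to $\psi_2$, by the molecules $\{0,-\ell_{e_-}(t),\ell_{e_+}(t)\}$.

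For small $\varepsilon$ the result is a mixture. Its particle number is $n(\nu_1)-3\varepsilon$, and its pair measure is $a_{\nu_1}+\varepsilon\,\partial j$, where
\[
j=[\omega]_{e_-}+[\omega]_{e_+},\qquad\omega(t)=2\theta\int_0^t(\psi_1-\psi_2).
\]
By (\ref{third}), $-j\in\mathcal C$. Average this mixture with the mixture $\nu^\varepsilon$ corresponding to $-j$. The average has particle number $n(\nu_1)-3\varepsilon/2$, and its pair measure is within $o(\varepsilon)$ of $a_{\nu_1}$. For small $\varepsilon$, Lemma \ref{repair} turns it into a mixture with pair measure exactly $a_{\nu_1}$ and particle number less than $n(\nu_1)$. Dividing by $n(\nu_1)$ gives (iii), and Proposition \ref{code} is proved. \qed

\section{Invertibility of the Linearized Operator}\label{lin}

\noindent{\it Proof of Lemma \ref{inv}.} We first show that $L$ is injective. It suffices to consider real $h$ with $Lh=0$. Since $p$ is even, changes of variables such as $(x,V)\mapsto(x+V,-V)$ show that
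\[
\int_Eh\,Lh\,dx=\frac14\int_E\mathbf E\Big[\chi\cdot\big(h(x)+h(x+V)+h(x+V')+h(x+V+V')\big)^2\Big]dx .
\]
Hence the sum in parentheses vanishes for almost all $(x,V,V')$ with $\chi=1$.

Suppose that $|x_i|\ge50$ and that $V_i,V_i'$ have the sign of $x_i$. Then all the points $x+kV+lV'$ with integers $k,l\ge0$ lie in $E$. For almost every such triple the sum vanishes at each of these points. Adding these identities over $0\le k,l<n$ with signs $(-1)^{k+l}$, we get, for odd $n$,
\[
h(x)+h(x+nV)+h(x+nV')+h(x+nV+nV')=0 .
\]
Letting $n\to\infty$ gives $h=0$ almost everywhere. Then $Lh=b_0h$, so $h=0$ everywhere.

To prove surjectivity, let $\widetilde{\mathcal B}$ be the analogue of $\mathcal B$ on all of $\R^d$. Define $\widetilde Lh=b_0^{-1}L(h|_E)$ on $E$, and $\widetilde Lh=h$ elsewhere. This operator is injective, and it is enough to show that it is invertible. Since $b_0\ge1/4$ and $\chi=1$ for $|x|\ge92$, we have
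\[
\widetilde L=D+R,\qquad Dh=(\delta_0+p)*(\delta_0+p)*h,
\]
where $R$ is an integral operator with a bounded kernel of compact support.

Since $p$ is an even probability density, its Fourier transform satisfies $\inf(1+\widehat p\,)>0$. We use Wiener's lemma for the convolution algebra $L^1(\gamma^{-1}dx)$ \cite{GRS}. It states that if $p$ belongs to this algebra and $1+\widehat p$ has no real zeros, then $\delta_0+p$ has an inverse $\delta_0+q$ with $q$ in the algebra. It follows that $D$ is invertible both on $\widetilde{\mathcal B}$ and on $L^2$.

The natural map $\widetilde{\mathcal B}\to L^2$ is bounded. The operator $R$ is compact on $L^2$, and it is bounded from the even functions in $L^2$ to $\widetilde{\mathcal B}$. Hence $(D^{-1}R)^2$ is compact on $\widetilde{\mathcal B}$, and the Fredholm alternative applies to ${\rm Id}+D^{-1}R$. This operator is injective, and is therefore invertible. \qed

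\end{document}
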